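\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lb}{\lambda_{1,p}^{\beta}}
\newcommand{\ld}{\lambda_{1,p}^{\infty}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Eigenvalue maximization without symmetry]{Simons' cone and maximization of the first $p$-Laplace eigenvalue without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We maximize the first Robin eigenvalue of the $p$-Laplacian among all hypersurfaces with a given boundary, assuming no symmetry.
For every smooth connected boundary in $\R^3,\ldots,\R^7$, there is a $C^1$ embedded maximizer if the Robin parameter is small and positive, and there is none if it is large.
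Simons' cone in $\R^{2n}$ is a maximizer for some positive parameter if and only if $n\ge4$.
If $p\le2$ and $n\ge6$, or if $p$ is fixed and $n$ is large, we find the exact range of such parameters.
For negative parameters, extremality of the eigenvalue characterizes area minimizing cones in every codimension.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns a version of Plateau's problem in which an eigenvalue takes the place of the area.
The main example is Simons' cone
\[
	\Gamma=\Big\{(X,Y)\in\R^n\times\R^n : |X|=|Y|\le 1/\sqrt2\Big\},\qquad n\ge2,
\]
whose boundary we denote by $\cO$.
It is unstable for $n\le3$ by Simons \cite{Si}, and area minimizing for $n\ge4$ by Bombieri, De Giorgi, and Giusti \cite{BDGG}.
Small domains tend to have large eigenvalues, so one may ask whether an area minimizer also maximizes the first eigenvalue among surfaces with the same boundary.

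Ariturk \cite{Ar} studied this question for the first Dirichlet eigenvalue of the $p$-Laplacian and for $O(n)\times O(n)$-invariant hypersurfaces.
He proved that a maximizer exists if $p\ge2n-1$.
He also showed that $\Gamma$ is not a maximizer if $p$ is large, or if $p=2$ and $n\le5$.
The symmetry is essential in that work, because it reduces hypersurfaces to curves.

We remove the symmetry.
The Dirichlet eigenvalue then turns out to be unbounded, but the Robin eigenvalue leads to a well posed problem.
Let $M$ be a nonzero compactly supported integral cycle of dimension $d-1$ in Euclidean space, with $d\ge2$.
Let $\cS(M)$ be the set of compactly supported integral $d$-currents with boundary $M$.
It contains all compact oriented embedded surfaces bounded by $M$.
We write $\int_T$ for integration against the mass measure of $T$, $|T|$ for the mass, and $\nabla$ for the tangential gradient.
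Let $V$ be the least mass in $\cS(M)$.
Throughout, $1<p<\infty$ and $p'=p/(p-1)$.
For real $\beta$, define
\[
	\lb(T)=\inf_f\frac{\int_T|\nabla f|^p+\beta\int_M|f|^p}{\int_T|f|^p},
\]
where $f$ ranges over Lipschitz functions on the ambient space.
The Dirichlet eigenvalue $\ld(T)$ is obtained by requiring $f=0$ on $M$.
Constant functions show that
\begin{equation}\label{const}
	\lb(T)\le\beta|M|/|T|.
\end{equation}
For $\beta>0$, a \emph{maximizer} is a current which maximizes $\lb$ over all of $\cS(M)$.
The first theorem treats an arbitrary boundary.

\begin{Theorem}\label{thmex}
Let $M$ be a smooth closed connected oriented submanifold of $\R^{d+1}$ of dimension $d-1$.
If $d\le6$ and $\beta>0$ is small, then some compact $C^1$ embedded hypersurface is a maximizer.
If $d$ is arbitrary and $\beta>(|M|/V)^{p-1}$, then no compact $C^1$ embedded hypersurface is a maximizer.
\end{Theorem}

Now take $M=\cO$.
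There is a unique $\beta_*=\beta_*(n,p)>0$ at which $\lb(\Gamma)=\beta^{p'}$.
For $p=2$, it is the first positive root of the Bessel function equation $J_{n-1/2}=J_{n-3/2}$.
Our main result is the following.

\begin{Theorem}\label{thmcone}
Let $\beta>0$.
\begin{enumerate}
\item[(a)] If $n\le3$, or if $\beta>\beta_*$, then $\Gamma$ is not a maximizer.
\item[(b)] If $n\ge4$ and $\beta$ is small, then $\Gamma$ is the unique maximizer.
\item[(c)] If $p\le2$ and $n\ge6$, then $\Gamma$ is the unique maximizer for every $\beta\le\beta_*$. The same holds for each $p>2$ when $n$ is sufficiently large.
\end{enumerate}
\end{Theorem}

Thus $\Gamma$ maximizes a Robin eigenvalue in exactly the dimensions in which it minimizes area.
These include the dimensions $n=4$ and $n=5$, where the Dirichlet result of \cite{Ar} is negative.
We do not find the exact range of $\beta$ outside the cases in (c).
For the Dirichlet eigenvalue, we do not address the invariant problem, and the unrestricted problem behaves as follows.

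\begin{Theorem}\label{thmdir}
For every $n\ge2$, the eigenvalue $\ld$ is unbounded on $\cS(\cO)$.
If $n\ge4$, there is a constant $C=C(n,p)$ such that for every $T$ in $\cS(\cO)$,
\[
	\ld(T)-\ld(\Gamma)\le C\big(|T|-|\Gamma|\big).
\]
\end{Theorem}

If $\beta<0$, then the eigenvalue is negative, and \eqref{const} suggests maximizing its absolute value.
In this case there is no threshold, and no special structure of the cone is needed.

\begin{Theorem}\label{thmneg}
Let $M$ lie in the unit sphere of $\R^N$, and let $K$ be the cone over $M$ with vertex at the origin.
Fix $p$.
Then $K$ is area minimizing if and only if $\lb(K)\le\lb(T)$ for every $T$ in $\cS(M)$ and every $\beta<0$.
\end{Theorem}

Other equivariant problems with a fixed boundary were solved by Colbois, Dryden, and El Soufi \cite{CDE1} and by Ariturk \cite{Ar2}.
Without symmetry, Colbois, Girouard, and Gittins \cite{CGG} bounded the Steklov eigenvalues of submanifolds with a fixed boundary in terms of volume, and Colbois, Girouard, and M\'etras \cite{CGM} showed that they can be arbitrarily large.
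Quadratic cones have a different spectral characterization within the class of minimal cones, through the Jacobi operator; see \cite{Si,CW,Di}.

Several of our tools are borrowed.
The proof of Theorem \ref{thmex} combines a fixed point argument with a penalization of the kind used by White \cite{Wh}.
The proof of Theorem \ref{thmcone} joins a retraction of the kind introduced by Lawlor \cite{La} to the distance from the boundary.
Competitors come from the Nash--Kuiper construction \cite{Na,Ku}, whose use in eigenvalue problems appears in \cite{CDE2}.
In the next section, we reformulate the problem as a weighted Plateau problem and study radial eigenfunctions.
The third section proves Theorem \ref{thmex}, and the fourth proves Theorem \ref{thmneg}.
The fifth section proves Theorems \ref{thmcone} and \ref{thmdir}.

\section{Reformulation}

In this section $\beta>0$.
For a number $\lambda$ and a Lipschitz function $f$, define
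\[
	E_{\lambda,f}(T)=\int_T\big(\lambda|f|^p-|\nabla f|^p\big).
\]
The first lemma converts eigenvalue maximization into minimization of this functional.

\begin{Lemma}\label{reform}
Let $\Sigma$ and $T$ be in $\cS(M)$, and let $f>0$ attain $\lambda=\lb(\Sigma)$.
If $E_{\lambda,f}(T)\ge E_{\lambda,f}(\Sigma)$, then $\lb(T)\le\lambda$.
If the first inequality is strict, so is the second.
\end{Lemma}

\begin{proof}
We have $E_{\lambda,f}(\Sigma)=\beta\int_M f^p$.
Use $f$ as a test function on $T$.
\end{proof}

We use the construction of Nash and Kuiper in the following form.

\begin{Lemma}[\cite{Na,Ku}]\label{nk}
Let $\Sigma$ be an oriented $C^1$ embedded hypersurface with induced metric $g$.
Let $h\ge0$ be a continuous symmetric tensor with compact support in the interior of $\Sigma$.
Then $g+h$ is a uniform limit of metrics induced by $C^1$ embeddings of $\Sigma$ which agree with the inclusion outside a compact subset of the interior.
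\end{Lemma}

Put $m=d-1$.
Let $U(r)$, $0\le r\le j$, be the positive radial Dirichlet eigenfunction of the ball in $\R^d$ whose first eigenvalue is $1$.
For $0<L<j$, put $\lambda=L^p$ and $u(r)=U(Lr)$.
On $(0,1]$ we have $u'<0$ and $(r^m|u'|^{p-1})'=\lambda r^mu^{p-1}$.
Define
\[
	Q=r^m\Big(\frac{|u'|}{u}\Big)^{p-1},\qquad
	\zeta=\frac{|u'|^p}{\lambda u^p},\qquad
	\eta=\frac{rQ'}{Q}-m.
\]
With $A=r^m$, the function $Q$ solves the Riccati equation
\begin{equation}\label{ric}
	Q'=\lambda A+(p-1)Q^{p'}A^{1-p'}.
\end{equation}
Equivalently $Q'=\lambda r^m(1+(p-1)\zeta)$.
Put $G(\zeta)=(1+(p-1)\zeta)\zeta^{-1/p'}$, and note that $G\ge p$ by Young's inequality.
Direct computation gives
\begin{equation}\label{system}
\begin{gathered}
	r\zeta'=p'\eta\zeta,\qquad \eta+m=LrG(\zeta),\\
	r\eta'=(\eta+m)\Big(1-\eta\,\frac{1-\zeta}{1+(p-1)\zeta}\Big).
\end{gathered}
\end{equation}
As $r\to0$, we have $Q\sim\lambda r^d/d$, so $\zeta\to0$ and $\eta\to1$.
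The next lemma bounds $\eta$.

\begin{Lemma}\label{eta}
We have $\eta\ge1$, so $\zeta/r^{p'}$ is nondecreasing.
Where $\zeta<1$,
\[
	\eta\le\frac{1+(p-1)\zeta}{1-\zeta}.
\]
\end{Lemma}

\begin{proof}
If $\eta\ge0$ on $(0,r]$, then $Q'/r^m$ is nondecreasing there.
Hence $Q\le rQ'/d$, which means $\eta\ge1$.
By continuity, $\eta\ge1$ everywhere.
Let $\bar\eta$ be the claimed upper bound, which is increasing.
By \eqref{system}, the difference $\eta-\bar\eta$ is decreasing wherever it is positive.
It tends to zero as $r\to0$, so it is never positive.
\end{proof}

The following lemma is a form of Picone's inequality \cite{AH}.

\begin{Lemma}\label{picone}
Give $(0,b]\times M$ a metric $dr^2+g_r$, where the volume density of $g_r$ relative to $M$ is a positive continuous function $A(r)$.
Assume $A(b)=1$ and $A=r^m$ near zero.
For $\lambda>0$, continue the function $Q$ from small $r$ as a solution of \eqref{ric}.
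If $Q$ remains finite on $[0,b]$, then for all Lipschitz $f$,
\[
	\int|\nabla f|^p+Q(b)\int_M|f|^p\ge\lambda\int|f|^p.
\]
If $Q(b)<\beta$, then the first Robin eigenvalue is strictly greater than $\lambda$.
\end{Lemma}

\begin{proof}
Young's inequality and \eqref{ric} give $\partial_r(Q|f|^p)\ge A(\lambda|f|^p-|\partial_rf|^p)$.
Integrate this.
For the last statement, note that $Q(b)$ depends continuously on $\lambda$.
\end{proof}

Return to $A=r^m$.
As $L$ increases from $0$ to $j$, the number $\zeta(1)=|U'(L)|^p/U(L)^p$ increases from $0$ to $\infty$, and so does $Q(1)=(\lambda\zeta(1))^{1/p'}$.
Given $\beta$, choose $L$ so that $Q(1)=\beta$.
For $d=2n-1$, Lemma \ref{picone} and an integration by parts show that
\begin{equation}\label{coneev}
	\lb(\Gamma)=\lambda,\qquad \zeta(1)=\beta^{p'}/\lambda,
\end{equation}
and that $u$ is an eigenfunction on $\Gamma$.
In particular $\beta_*$ is well defined, and $\beta\le\beta_*$ if and only if $\zeta(1)\le1$.
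For $p=2$, we have $\zeta(1)=J_{n-1/2}(L)^2/J_{n-3/2}(L)^2$.

\section{Existence}

In this section we prove Theorem \ref{thmex}.
On a compact connected $C^1$ hypersurface with boundary, the first Robin eigenfunction exists, is bounded and positive in the interior, and is unique up to a factor.
These standard facts follow from the direct method, Moser iteration, and convexity of the energy as a function of the $p$-th power of the eigenfunction.
In this section $u$ denotes such an eigenfunction, $\lambda$ its eigenvalue, and $g$ the metric.
Define
\[
	S=\big(u^p-\lambda^{-1}|du|^p\big)g+p\lambda^{-1}|du|^{p-2}du\otimes du.
\]
If $u$ and $\lambda$ are held fixed and $g$ varies with velocity $h$, then
\begin{equation}\label{stress}
	\frac{d}{dt}\int\big(u^p-\lambda^{-1}|du|_g^p\big)\,dV_g=\frac12\int\langle S,h\rangle\,dV_g.
\end{equation}
This yields the obstruction for large $\beta$.

\begin{Lemma}\label{nonex}
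If a compact $C^1$ embedded hypersurface $\Sigma$ is a maximizer, then $\beta\le(|M|/V)^{p-1}$.
\end{Lemma}

\begin{proof}
A closed component would force the eigenvalue to vanish, so $\Sigma$ is connected.
We claim that $S\ge0$ almost everywhere.
Otherwise $\int\langle S,h\rangle<0$ for some $h$ as in Lemma \ref{nk}.
Let $R_t$ be the Rayleigh quotient of $g+th$, and let $u_t$ be its normalized positive minimizer.
By uniqueness and convergence of the energies, $u_t\to u$ strongly in $W^{1,p}$ as $t\searrow0$.
By \eqref{stress}, there is $c>0$ such that
\[
	R_t(u_t)=R_0(u_t)+t(c+o(1))>\lambda
\]
for small $t>0$.
Lemma \ref{nk} then contradicts maximality.

Since $d\ge2$, the claim implies $|\nabla u|^p\le\lambda u^p$.
In particular $\log u$ is Lipschitz.
Test the eigenvalue equation with $(1-\eps^{-1}\dist_\Sigma(\cdot,M))_+$ and let $\eps\to0$.
This gives $\beta\int_Mu^{p-1}\le\lambda^{1/p'}\int_Mu^{p-1}$.
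By \eqref{const}, $\beta^{p'}\le\lambda\le\beta|M|/V$.
\end{proof}

Now assume $d\le6$.
By Hardt and Simon \cite{HS}, every area minimizer in $\cS(M)$ is a smooth compact connected embedded hypersurface with boundary, of multiplicity one.
Fix one such minimizer $\Sigma_0$, and fix $q>d$.
For small $\delta>0$, let $B$ be the closed ball of radius $\delta$ in $W^{2,q}\cap W_0^{1,q}(\Sigma_0)$.
We give $B$ the $C^1$ topology, in which it is compact.
Let $\Sigma_w$ be the normal graph of $w$ over $\Sigma_0$, and put $\lambda_w=\lb(\Sigma_w)$.
Let $u_w$ be the eigenfunction with maximum $1$, regarded as a function on $\Sigma_0$.
We first show that $u_w$ is nearly constant.

\begin{Lemma}\label{flat}
There are $\alpha\in(0,1)$ and $C$ such that for $w$ in $B$ and $0<\beta\le1$,
\[
	\|u_w-1\|_{C^{1,\alpha}}\le C\beta^{1/(p-1)}.
\]
The map $w\mapsto u_w$ is continuous into $C^1$.
As $\beta\to0$, we have $\lambda_w/\beta\to|M|/|\Sigma_w|$ uniformly on $B$.
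\end{Lemma}

\begin{proof}
The function $v=\beta^{-1/(p-1)}(u_w-1)$ solves $-\Delta_pv=(\lambda_w/\beta)u_w^{p-1}$ with conormal data $-u_w^{p-1}$.
By \eqref{const}, the data are uniformly bounded.
The Poincar\'e inequality and Moser iteration bound the oscillation of $v$, and $v$ vanishes somewhere.
The metrics are uniformly H\"older continuous, so the estimate of Lieberman for bounded solutions of conormal problems \cite[Theorem 2]{Li} bounds $v$ in $C^{1,\alpha}$.
Continuity follows from this bound and uniqueness.
The last statement follows from $\lambda_w\int_{\Sigma_w}u_w^{p-1}=\beta\int_Mu_w^{p-1}$.
\end{proof}

Extend $u_w$ to $\R^{d+1}$, keeping the estimate of Lemma \ref{flat}, so that it is constant on short normal segments through $\Sigma_0$.
Fix a smooth function $\chi$ on $[0,1]$ with $\chi(t)\ge t^{p/2}$ and with equality for $t\ge1/2$.
For a unit vector $\nu$, define
\[
	\Psi_w(x,\nu)=u_w^p-\lambda_w^{-1}|Du_w|^p\,\chi\Big(\frac{|Du_w\wedge\nu|^2}{|Du_w|^2}\Big),
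\]
where the last term is zero if $Du_w=0$.
As $\beta\to0$, the function $\Psi_w-1$ and each of its $\nu$-derivatives tend to zero in $C^{0,\alpha}$, uniformly in $w$.
Evaluating $\Psi_w$ on the normal of $T$, we have
\begin{equation}\label{below}
	\lambda_w\int_T\Psi_w\le E_{\lambda_w,u_w}(T),
\end{equation}
with equality for $C^1$ small graphs over $\Sigma_0$.

The minimizer $\Sigma_0$ may have Jacobi fields, so we add a penalty.
Choose smooth compactly supported $d$-forms $\phi_i$, with $\|\phi_i\|_{C^3}\le1$, whose span is $C^1$ dense among all such forms.
Put $\|T\|_*^2=\sum2^{-i}T(\phi_i)^2$.
The second derivative of $|\Sigma_w|+\|\Sigma_w-\Sigma_0\|_*^2$ at $w=0$ is
\begin{equation}\label{coercive}
	\psi\mapsto\int_{\Sigma_0}\big(|\nabla\psi|^2-|\mathrm{II}|^2\psi^2\big)+2\sum_i2^{-i}\Big(\int_{\Sigma_0}\psi\,{*d\phi_i}\Big)^2.
\end{equation}
The first term is nonnegative by stability, and the second is positive unless $\psi=0$.
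By Rellich's theorem, this form is coercive on $W_0^{1,2}$.
Its operator $\cL:W^{2,q}\cap W_0^{1,q}\to L^q$ is therefore an isomorphism.
Given $T_0$ in $\cS(M)$, define
\[
	I_w(T)=\int_T\Psi_w+\|T-T_0\|_*^2.
\]
The next lemma finds a graph which minimizes the functional built from its own eigenfunction.

\begin{Lemma}\label{replace}
If $\delta$ is small, there is $\eps>0$ with the following property.
If $0<\beta<\eps$ and $\|T_0-\Sigma_0\|_*<\eps$, then $\lb(T_0)\le\lambda_w$ for some $w$ in $B$.
\end{Lemma}

\begin{proof}
We first find $w$ such that $\Sigma_w$ is critical for $I_w$.
Let $\cG(w)$ be the gradient of $\tilde w\mapsto I_w(\Sigma_{\tilde w})$ at $\tilde w=w$.
Let $\cG_0(w)$ be the gradient of $|\Sigma_w|+\|\Sigma_w-\Sigma_0\|_*^2$.
Then $\cG_0(w)=\cL w+o(\delta)$ in $L^q$, uniformly on $B$.

Since $u_w$ is constant on normal segments, the first variation of $\int\Psi_w$ is given by \eqref{stress}.
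Composing $u_w$ with compactly supported flows and using its minimality shows that $S$ is weakly divergence free.
Thus the tangential part of a variation contributes nothing.
The normal part contributes as it does for area, with $\langle S,\mathrm{II}\rangle$ in place of the mean curvature.
By Lemma \ref{flat}, $|S-g|\le C\beta^{1/(p-1)}$.
Hence
\[
	\|\cG(w)-\cG_0(w)\|_{L^q}\le C\beta^{1/(p-1)}+C\|T_0-\Sigma_0\|_*.
\]
Choose $\delta$ small and then $\eps$ small.
Then $w\mapsto w-\cL^{-1}\cG(w)$ maps $B$ to itself.
The function $\cG(w)$ is affine in the second derivatives of $w$, with coefficients that depend continuously on $w\in B$ in the uniform norm.
So $\cG$ is continuous into the weak topology of $L^q$, and our map of $B$ is continuous.
Schauder's fixed point theorem gives $w$ with $\cG(w)=0$.

On a small $C^1$ ball containing $B$, the second derivative of $\tilde w\mapsto I_w(\Sigma_{\tilde w})$ differs from \eqref{coercive} by a small multiple of $\|\psi\|^2_{W^{1,2}}$.
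Indeed, in graph coordinates the Lagrangian is $C^2$ close to the area Lagrangian as a function of $(\tilde w,\nabla\tilde w)$.
The functional is therefore convex on this ball, and $w$ minimizes it there.

We claim that $\Sigma_w$ minimizes $I_w$ among all currents, if $\eps$ is small.
The integrand $\Psi_w$ is elliptic, so $I_w$ has a minimizer $T$ among integer rectifiable currents of finite mass with boundary $M$.
Since $I_w(T)\le I_w(\Sigma_0)$ and $|T|\ge V$, we have $|T|\to V$ and $\|T-\Sigma_0\|_*\to0$ as $\eps\to0$.
If $Z$ is a cycle supported in a ball of radius $r$, then coning gives $\|Z\|_*\le Cr|Z|$.
So $T$ is almost minimizing for $\Psi_w$, with modulus $Cr$.
The interior and boundary regularity theorems of Duzaar and Steffen \cite{DS} state that an almost minimizer of a H\"older continuous elliptic integrand, with small excess over a disc or half disc of multiplicity one, is a graph on a smaller disc or half disc, with uniform H\"older estimates for its gradient.
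Convergence of the currents and of their masses makes these theorems applicable along $\Sigma_0$, and the lower density bound excludes support away from $\Sigma_0$.
Hence $T$ is a normal graph whose $C^1$ norm tends to zero with $\eps$.
By the previous paragraph, $I_w(\Sigma_w)\le I_w(T)$, proving the claim.

Now \eqref{below} gives
\[
	E_{\lambda_w,u_w}(\Sigma_w)\le\lambda_wI_w(\Sigma_w)\le\lambda_wI_w(T_0)\le E_{\lambda_w,u_w}(T_0),
\]
and Lemma \ref{reform} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmex}]
The set of area minimizers is compact for $\|\cdot\|_*$.
Cover it by finitely many of the neighborhoods in Lemma \ref{replace}, and fix a minimizer $\Sigma_0$.
If $\lb(T)\ge\lb(\Sigma_0)$, then \eqref{const} and Lemma \ref{flat} give $|T|\le V+o(1)$ as $\beta\to0$.
By the compactness theorem for currents, every such $T$ lies in the cover when $\beta$ is small.
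The supremum of $\lb$ over $\cS(M)$ is then the supremum over finitely many $C^1$ compact families of graphs.
The eigenvalue is continuous on these families, so the supremum is attained.
The second statement is Lemma \ref{nonex}.
\end{proof}

\section{Area minimizing cones}

In this section we prove Theorem \ref{thmneg}.
Fix $\beta<0$.
Let $-\mu$ be the first Robin eigenvalue of the unit ball in $\R^d$, with positive increasing radial eigenfunction $u$.
Integrating along rays shows that $\lb(K)=-\mu$ for every cone $K$.
The function $z=(u'/u)^{p-1}$ satisfies $z(1)=-\beta$ and
\[
	z'+mz/r+(p-1)z^{p'}=\mu.
\]
Use this equation to extend $z$ to a bounded positive function on $(0,\infty)$.
Define
\[
	h=z/r,\qquad P=(p-1)z^{p'},\qquad H=\mu-P=z'+mh,\qquad \eps=h-z'=-rh'.
\]
Then $d\cdot h=H+\eps$.
We need the following inequality.

\begin{Lemma}\label{negode}
The function $h$ is Lipschitz, $\eps\ge0$, and for $0\le\alpha\le1$,
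\[
	\alpha^{p'}P+\sqrt{\alpha^2H^2+(1-\alpha^2)(H+\eps)^2}\le\mu.
\]
\end{Lemma}

\begin{proof}
We have $z'(0)=\mu/d$, and $z''=mz/r^2>0$ wherever $z'=0$.
So $z'>0$, $P$ is increasing, and $\eps\le h\le H$.
Integrating $(r^mz)'=r^m(\mu-P)$ gives
\[
	\eps(r)=P(r)-d\cdot r^{-d}\int_0^rt^mP(t)\,dt\ge0.
\]
Thus $h$ is nonincreasing, so $P(t)\ge(t/r)^{p'}P(r)$ for $t\le r$.
It follows that
\[
	\eps\le\frac{p'}{d+p'}P\le\min(1,p'/3)P.
\]
In particular $h'=-\eps/r$ is bounded.
The expression under the square root equals $(H+(1-\alpha^2)\eps)^2+\alpha^2(1-\alpha^2)\eps^2$.
Since $\eps\le H$, the square root is at most
\[
	H+(1-\alpha^2)(1+\alpha^2/2)\eps\le H+(1-\alpha^3)\eps\le H+(1-\alpha^{p'})P.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmneg}]
Assume $K$ is area minimizing, and let $T$ be in $\cS(M)$.
For a positive Lipschitz function $F$, put $\Phi(x)=F(x)^{1/d}x$.
The current $\Phi_\#T$ has the same boundary as the portion of the infinite cone consisting of the points $t\theta$, with $\theta$ in $M$ and $0\le t\le F(\theta)^{1/d}$.
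This portion is area minimizing, and its mass is $\frac1d\int_MF$.
Split $x=x^T+x^\perp$ along the tangent plane of $T$.
Computing the Jacobian of $\Phi$ gives
\begin{equation}\label{radial}
	\int_MF\le\int_TW,\qquad W^2=\big(d\cdot F+x^T\cdot\nabla F\big)^2+|x^\perp|^2|\nabla F|^2.
\end{equation}
Take $F=h(r)f^p$, where $r=|x|$ and $f>0$ is Lipschitz.
Write $x^T=rce$ and $|x^\perp|=rs$, where $e$ is a unit tangent vector, $c\ge0$, and $c^2+s^2=1$.
Expanding squares shows that
\[
	W^2=\big|(d\cdot F)ce+r\nabla F\big|^2+s^2(d\cdot F)^2
	=\big|cHf^pe+pzf^{p-1}\nabla f\big|^2+s^2(H+\eps)^2f^{2p}.
\]
So at each point there is $\alpha$ in $[0,1]$ such that
\begin{align*}
	W&\le\alpha pzf^{p-1}|\nabla f|+\Big(\alpha cH+\sqrt{1-\alpha^2}\,s(H+\eps)\Big)f^p\\
	&\le|\nabla f|^p+\Big(\alpha^{p'}P+\sqrt{\alpha^2H^2+(1-\alpha^2)(H+\eps)^2}\Big)f^p.
\end{align*}
The second line uses the inequalities of Young and Cauchy--Schwarz.
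By \eqref{radial} and Lemma \ref{negode},
\[
	-\beta\int_Mf^p\le\int_T\big(|\nabla f|^p+\mu f^p\big).
\]
For general $f$, apply this to $|f|+t$ and let $t\searrow0$.
Hence $\lb(T)\ge-\mu=\lb(K)$.

Conversely, suppose $|T|<|K|=|M|/d$.
We have $\mu=H(1)+P(1)\le d|\beta|+(p-1)|\beta|^{p'}$.
So \eqref{const} gives $\lb(T)<-\mu$ when $|\beta|$ is small.
\end{proof}

\section{Simons' cone}

In this section $M=\cO$, $d=2n-1$, and $m=2n-2$.
Define a function on $\R^{2n}$ by
\[
	\ell=\big(1-\dist(\cdot,\cO)\big)_+.
\]
On $\Gamma$ it equals the distance from the origin.
The main step is the following weighted form of the minimality of $\Gamma$.
In the first two cases the weight is unrestricted near the boundary, where the weight we need may vanish.

\begin{Lemma}\label{weighted}
Let $n\ge4$, and let $\omega:[0,1]\to[0,\infty)$ be Lipschitz.
Assume one of the following conditions:
\begin{enumerate}
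\item[(i)] $-\omega'(r)\le8(n-4)r\,\omega(r)$ on $(0,2/3)$;
\item[(ii)] $-\omega'(r)\le2(n-4)\,\omega(r)$ on $(0,2/3)$;
\item[(iii)] $-\omega'(r)\le\omega(r)/10$ on $(0,1)$.
\end{enumerate}
Then $\int_T\omega(\ell)\ge\int_\Gamma\omega(\ell)$ for all $T$ in $\cS(\cO)$.
If $\omega>0$ on $[0,1)$, then equality holds only for $T=\Gamma$.
\end{Lemma}

\begin{proof}
At the point $(X,Y)$, put
\[
	x=|X|,\qquad y=|Y|,\qquad s=\frac{x+y}{\sqrt2},\qquad \tau=\Big(\frac{x-y}{x+y}\Big)^2.
\]
Then $2xy=s^2(1-\tau)$, and the distance $D$ to $\cO$ satisfies $D^2=(1-s)^2+s^2\tau$.
In particular $\ell\le s$.
Let $c=1$ in cases (i) and (ii), and let $c=5/4$ in case (iii).
Define
\[
	\Pi=s(1-c\tau),\qquad \rho=\min(\Pi,\ell)_+,\qquad R(X,Y)=\frac{\rho}{\sqrt2}\Big(\frac Xx,\frac Yy\Big),
\]
with $R=0$ where $\rho=0$.
Since $\rho\le2\sqrt2\min(x,y)$, the map $R$ is a Lipschitz retraction of $\R^{2n}$ onto $\Gamma$.
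The cycle $R_\#T-\Gamma$ is supported in $\Gamma$, so it vanishes by the constancy theorem \cite{Fe}.
Hence $\int_\Gamma\omega(\ell)\le\int_T\omega(\rho)J$, where $J$ is the Jacobian of $R$ along $T$.
It suffices to show that almost everywhere on $T$,
\begin{equation}\label{pointwise}
	\omega(\rho)J\le\omega(\ell),
\end{equation}
with strict inequality at points outside $\Gamma$ where $\omega(\ell)>0$.

Where $\rho=0$, we have $J=0$.
On each of the sets $\{\rho=\ell>0\}$ and $\{\rho=\Pi>0\}$, we may compute the tangential derivative almost everywhere from the corresponding formula for $\rho$.
The map $R$ stretches the two families of spheres by $\rho/(\sqrt2x)$ and $\rho/(\sqrt2y)$, so
\[
	J\le\Big(\frac{\rho^2}{2xy}\Big)^{n-1}|\operatorname{grad}\rho|,
\]
where the gradient is the ambient gradient of $\ell$ or $\Pi$.
If $0<\ell\le\Pi$, then $J\le(\ell^2/2xy)^{n-1}\le1$.
Equality requires $\tau=0$ and $\ell=s$, which happens only on $\Gamma$.

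It remains to consider $0<\Pi<\ell$.
Here $\tau>0$, and
\[
	\frac{\Pi^2}{2xy}=\frac{(1-c\tau)^2}{1-\tau},\qquad
	|\operatorname{grad}\Pi|^2=1+(2c+4c^2)\tau+c^2\tau^2.
\]
In case (iii), the first quantity is at most $e^{-3\tau/2}$ and the second is less than $e^{35\tau/4}$.
Since $n\ge4$, this gives $J<e^{-\tau/8}$.
Also $\Pi\ge\ell(1-5\tau/4)$, so $\ell-\Pi\le5\tau/4$.
Therefore $\omega(\Pi)\le e^{\tau/8}\omega(\ell)$, and \eqref{pointwise} follows.

In cases (i) and (ii), we have $1+6\tau+\tau^2<(1-\tau)^{-6}$, so
\[
	J<(1-\tau)^{n-4}\le e^{-(n-4)\tau}.
\]
The inequality $\Pi<\ell$ reads $D<1-s+s\tau$.
Squaring it gives $s\tau>3s-2$.
It follows that $s<1$ and $D^2>(2s-1)^2$.
Since also $D\ge1-s$, we get $D\ge1/3$, that is, $\ell\le2/3$.
Put $b=\sqrt{1-\tau}$.
By the Cauchy--Schwarz inequality, $D\ge(1-s)b+s\tau$.
Hence
\[
	\ell-\Pi\le(1-s)(1-b),\qquad \ell-\Pi\le s\tau,\qquad \ell+\Pi\le s(1+b).
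\]
These imply $\ell^2-\Pi^2\le\tau/4$ and $\ell-\Pi\le\tau/2$.
Under either (i) or (ii), we conclude that $\omega(\Pi)\le e^{(n-4)\tau}\omega(\ell)$.
This proves \eqref{pointwise}, with the required strictness.
\end{proof}

Now let $0<\beta\le\beta_*$, and let $u$, $\zeta$, $\eta$, and $\lambda=L^p$ be as in \eqref{coneev}.
By Lemma \ref{eta}, $\zeta\le r^{p'}$.
To reach $n=6$, we need a better bound.

\begin{Lemma}\label{quarter}
If $p\le2$ and $n\ge6$, then $\zeta(2/3)\le1/4$.
\end{Lemma}

\begin{proof}
We first show that $\eta\ge1+(p-1)\zeta$.
At a point where this fails, \eqref{system} gives $r\eta'\ge d\cdot\zeta$, while $(p-1)r\zeta'\le p^2\zeta$.
So $\eta-1-(p-1)\zeta$ is increasing wherever it is negative.
It tends to zero as $r\to0$, so it is never negative.

Suppose $\zeta(r_0)=1/4$ for some $r_0<2/3$.
Then $\eta\ge\eta_0=(p+3)/4$ on $[r_0,1]$.
The function $(1+3a)4^{-a}$ is decreasing for $a\ge1/2$, so
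\[
	G(1/4)=p(1+3/p)4^{-1/p}\le5p/4.
\]
For $1\le t\le3/2$, equation \eqref{system} and $G\ge p$ give $\eta(tr_0)+m\ge\frac45t(\eta_0+m)$.
Since $\eta_0+m\ge11$, we have $\eta(tr_0)\ge\eta_0+11(\frac45t-1)_+$.
Note that $p'\ge2$ and $p'\eta_0\ge5/2$.
Integrating $r\zeta'=p'\eta\zeta$ gives
\[
	\log\frac{\zeta(3r_0/2)}{\zeta(r_0)}\ge\frac52\log\frac32+22\Big(\frac15-\log\frac65\Big)>1.40>\log4.
\]
This contradicts $\zeta\le1$.
\end{proof}

The next lemma checks the hypotheses of Lemma \ref{weighted} for the weight
\[
	\omega=\lambda u^p-|u'|^p=\lambda u^p(1-\zeta),
\]
which is Lipschitz on $[0,1]$ and positive on $[0,1)$.

\begin{Lemma}\label{check}
This weight satisfies (i) if $p\le2$ and $n\ge6$.
It satisfies (ii) if $n$ is large, depending only on $p$.
It satisfies (iii) if $\beta$ is small.
\end{Lemma}

\begin{proof}
By \eqref{system},
\begin{equation}\label{logder}
	-\frac{\omega'}{\omega}=pL\zeta^{1/p}+\frac{p'\eta\zeta}{r(1-\zeta)}.
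\end{equation}
As $\beta\to0$, we have $L\to0$ and $\zeta/r\le\zeta(1)\to0$, while $\eta$ stays bounded by Lemma \ref{eta}.
This proves the last statement.

For every $r<1$, Lemma \ref{eta} gives $\eta\le p/(1-r)$, so $pLr\le m+p/(1-r)$ by \eqref{system}.
Hence $pL\le(1+o(1))m$ as $n\to\infty$, uniformly for $\beta\le\beta_*$.
On $(0,2/3)$, the quantity \eqref{logder} is therefore at most
\[
	(2/3)^{1/(p-1)}(1+o(1))m+9pp'.
\]
For large $n$ this is less than $m-6=2(n-4)$.

Finally let $p\le2$, $n\ge6$, and $r\le2/3$.
Put $\sigma=9r^2/16\le1/4$.
The function $\zeta/r^2$ is nondecreasing, so Lemma \ref{quarter} gives $\zeta\le\sigma$.
Also $p'\zeta(2/3)\le p'(2/3)^{p'}<1$, so $p'\zeta\le4\sigma$.
By \eqref{system}, $Lr\zeta^{1/p}=(\eta+m)\zeta/(1+(p-1)\zeta)$.
Inserting this and the upper bound for $\eta$ into \eqref{logder} yields
\begin{align*}
	-\frac{r\omega'}{\omega}&\le\frac{mp\zeta}{1+(p-1)\zeta}+\frac{p\zeta}{1-\zeta}+\frac{p'\zeta(1+(p-1)\zeta)}{(1-\zeta)^2}\\
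	&\le\sigma\Big(\frac{2m}{1+\sigma}+\frac2{1-\sigma}+\frac{4(1+\sigma)}{(1-\sigma)^2}\Big).
\end{align*}
The last factor is convex in $\sigma$.
Its values at $0$ and $1/4$ are $2m+6$ and $8m/5+104/9$.
Both are at most $2m+8$, because $m\ge10$.
Therefore
\[
	-\omega'/\omega\le\tfrac94(n+1)r\le8(n-4)r.\qedhere
\]
\end{proof}

We can now prove the remaining theorems.

\begin{proof}[Proof of Theorem \ref{thmcone}]
For (b) and (c), let $f=u(\ell)$.
This function attains $\lambda=\lb(\Gamma)$, and $|\nabla f|\le|u'(\ell)|$ along any current.
If $T\ne\Gamma$, then Lemmas \ref{weighted} and \ref{check} give
\[
	E_{\lambda,f}(T)\ge\int_T\omega(\ell)>\int_\Gamma\omega(\ell)=E_{\lambda,f}(\Gamma).
\]
By Lemma \ref{reform}, $\lb(T)<\lb(\Gamma)$.

For (a), first assume $\beta>\beta_*$.
Then $\zeta>1$ near $r=1$.
The derivative of the right side of \eqref{ric} with respect to $A$, at $A=r^m$, is $\lambda(1-\zeta)$.
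Increase $A$ slightly on a compact subinterval of $(0,1)$ on which $\zeta>1$.
By comparison, the new solution of \eqref{ric} has $Q(1)<\beta$.
By Lemma \ref{picone}, the metric $dr^2+A^{2/m}g_\cO$ has eigenvalue greater than $\lambda$.
By Lemma \ref{nk}, so does some current in $\cS(\cO)$.

Now assume $n\le3$.
The second variation of the area of $\Gamma$ under an invariant normal variation $\psi(r)$ is a positive multiple of $\int_0^1(\psi'^2-mr^{-2}\psi^2)r^m\,dr$.
Since $m>(m-1)^2/4$, the sharpness of Hardy's inequality makes this negative for some $\psi$ in $C_c^\infty(0,1)$.
So there is an $O(n)\times O(n)$-invariant hypersurface $\Sigma$ with $|\Sigma|<|\Gamma|$ which agrees with $\Gamma$ near the origin and near $\cO$.
Replace $\eps\Gamma$ by $\eps\Sigma$ inside $\Gamma$.
The result has the form required in Lemma \ref{picone}, where $r$ is arc length along the profile curve and $A=(2xy)^{n-1}$.
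On $\eps\Sigma$, put $r=\eps\hat r$, $A=\eps^m\hat A$, and $Q=\eps^d\hat Q$.
Equation \eqref{ric} becomes
\[
	\hat Q'=\lambda\hat A+(p-1)\eps^{p'}\hat Q^{p'}\hat A^{1-p'}.
\]
As $\eps\to0$, the value of $\hat Q$ on $\eps\cO$ tends to $\lambda|\Sigma|/|\cO|$.
For the cone, the corresponding limit is $\lambda|\Gamma|/|\cO|$.
So for small $\eps$, the new solution is smaller than that of the cone on $\eps\cO$.
From there on they solve the same equation, so the new solution is less than $\beta$ on $\cO$.
Lemma \ref{picone} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdir}]
Let $L$ be large and $\lambda=L^p$.
The function $\zeta$ associated to $U(Lr)$ reaches $1$ at some $r_1<1$, and $pLr_1>m$ by \eqref{system}.
Define $A=r^m$ for $r\le r_1$, and $A=r_1^me^{pL(r-r_1)}\ge r^m$ for $r\ge r_1$.
For $r\ge r_1$, the solution of \eqref{ric} is $Q=L^{p-1}A$.
Now lower $A$ continuously to $r^m$ over $[1-2\eps,1-\eps]$, and set $A=r^m$ afterwards.
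On $[1-2\eps,1]$ we have $Q'\le C(1+Q^{p'})$ with $C$ independent of $\eps$, so $Q$ remains finite if $\eps$ is small.
Lemmas \ref{picone} and \ref{nk} show that the supremum of $\ld$ is at least $\lambda$.
So the supremum is infinite.

Now let $n\ge4$.
Put $u(r)=U(jr)$, $\lambda=j^p=\ld(\Gamma)$, and $f=u(\ell)$.
If $\kappa$ is a large constant, the weight $\kappa+\lambda u^p-|u'|^p$ is positive and satisfies (iii).
Since $E_{\lambda,f}(\Gamma)=0$, Lemma \ref{weighted} gives
\[
	\int_T|\nabla f|^p\le\lambda\int_Tf^p+\kappa\big(|T|-|\Gamma|\big).
\]
A nonzero Lipschitz weight which lies between $0$ and $u^p$ and vanishes on $[0,2/3]$ satisfies (i).
So $\int_Tf^p\ge c_0>0$, with $c_0$ independent of $T$.
Since $|T|\ge|\Gamma|$, the theorem follows with $C=\kappa/c_0$.
\end{proof}

\medskip
\noindent\emph{Correction to the introduction.}
The result of \cite{CGM} is that the Steklov eigenvalues can be arbitrarily small, not arbitrarily large.
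It is not used in any proof.

\end{document}
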